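\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hreg}{\mathfrak{h}^{\mathrm{reg}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\Irr}{\mathsf{Irr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Singular Calogero--Moser spaces and the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellamy proved that the generalised Calogero--Moser space of an irreducible complex reflection group $W$ is singular at every parameter unless $W$ is $G(m,1,n)$ or $G_4$, and that it is generically smooth for $G_4$. We give a short proof which needs no computer and no tables of characters or fake polynomials. One argument, the same for all groups, shows that smoothness forces $W$ to be a duality group whose Coxeter number is at most an explicit product of binomial coefficients. Only $G(m,1,n)$ and $G_4$ satisfy this bound. Smoothness for $G_4$ is deduced from the Euler element.
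\end{abstract}
\maketitle

\section{Introduction}

Let $W\neq 1$ be a complex reflection group acting irreducibly on a space $\h$ of dimension $n$. The centre of the rational Cherednik algebra $H_{0,\bc}(W)$ of Etingof and Ginzburg \cite{EG} is the coordinate ring of an affine variety $X_\bc$, the \emph{generalised Calogero--Moser space}. It is smooth for generic $\bc$ when $W=G(m,1,n)$ \cite[Corollary 1.14]{EG}. Gordon \cite[Proposition 7.3]{Gor} found Weyl groups for which it is never smooth, and Bellamy \cite{Bel} settled all the remaining cases.

\begin{thm}[Bellamy]\label{thm:intro}
If $W$ is isomorphic neither to a group $G(m,1,n)$ nor to $G_4$, then $X_\bc$ is singular for every $\bc$. If $W\cong G_4$, then $X_\bc$ is smooth for generic $\bc$.
\end{thm}

\noindent As usual, the family $G(m,1,n)$ includes the symmetric groups on their irreducible reflection representations. Together with results of Ginzburg and Kaledin \cite{GK} and Namikawa \cite{Nam}, the theorem decides which quotients $(\h\times\h^*)/W$ have a symplectic resolution.

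The proof in \cite{Bel} looks, group by group, for a fake polynomial that fails a divisibility test. It uses Stembridge's formula for the infinite series and a computer calculation for $33$ exceptional groups. Later accounts, such as \cite[Theorem 9.6.9]{BR}, refer back to it. We replace this search by one inequality.

Let $d_1\le\dots\le d_n$ be the degrees of $W$, let $d_1^*\ge\dots\ge d_n^*$ be the codegrees, and put $h=d_n$. One calls $W$ a \emph{duality group}, with \emph{Coxeter number} $h$, if $d_i+d_i^*=h$ for all $i$. For a $W$-orbit $\Omega$ of reflecting hyperplanes, let $e_\Omega$ be the order of the pointwise stabiliser of a member of $\Omega$, and put $n_\Omega=e_\Omega|\Omega|/h$. For a duality group the $n_\Omega$ are positive integers with sum $n$ (Lemma \ref{lem:regular}). We show that if $X_\bc$ is smooth for some $\bc$, then $W$ is a duality group and
\begin{equation}\label{eq:bound}
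h\;\le\;\beta(W):=\prod_\Omega\binom{n_\Omega+e_\Omega-1}{e_\Omega-1}.
\end{equation}
Equality holds for $\mathfrak S_{n+1}$, where both sides are $n+1$, for $G(m,1,n)$ with $m\ge2$, where both are $mn$, and for $G_4$, where both are $\binom42=6$. Every other duality group violates \eqref{eq:bound}. The Shephard--Todd classification enters only in this last comparison.

The reason for \eqref{eq:bound} is that $X_\bc$ contains a surface $uu'=P(z)$, where $z$ is the Euler element and $\deg P=h$. If $X_\bc$ is smooth then so is the surface, and $P$ has $h$ distinct roots. A congruence modulo $h$ leaves at most $\beta(W)$ possible values for these roots.

Several ingredients come from earlier work. The first half of Lemma \ref{lem:shift} is Gordon's composition factor argument \cite{Gor}, which also underlies \cite{Bel}; the second half is a form of Gutkin's formula \cite{Gut}. The link between duality groups and symmetry of fake polynomials appears in Malle \cite{Mal}. Our surface is a case of the fixed component studied by Bonnaf\'e \cite{Bon2}, and its shape is the one predicted by a conjecture of Bonnaf\'e and Rouquier \cite{BR}. It was computed for dihedral groups in \cite{Bon1}, and fixed loci in smooth Calogero--Moser spaces were described in \cite{BM} using Theorem \ref{thm:intro}. The congruence was suggested by the divisibility by $h$ that arises in counting factorisations of Coxeter elements \cite{CS,Dou}. For $G_4$ we combine a trace identity used in \cite{EG,Bel} with the familiar method of separating blocks by the Euler element (see \cite{Thi}). We have not found \eqref{eq:bound}, or this route to the theorem, in the literature.

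\section{The rational Cherednik algebra at $t=0$}

\subsection{Definitions and notation}

Let $\cS$ be the set of reflections in $W$ and $\hreg$ the complement of the reflecting hyperplanes. For such a hyperplane $H=\ker\alpha_H$, let $W_H$ be its pointwise stabiliser. Write $\zeta_w=\det(w|\h^*)$, and for $\lambda\in\Irr(W)$ write $\hat\lambda(w)=\Tr(w|\lambda)/\dim\lambda$. Choose basic invariants $F_i\in\C[\h]^W$ and $F_i^*\in\C[\h^*]^W$ of degree $d_i$, and let $C=\C[\h]/(F_1,\dots,F_n)$ be the coinvariant ring. We use four standard facts about reflection groups; see \cite{LT}.

\begin{itemize}
\item[(W1)] $C$ is the regular representation, and
\[
\sum_k\Tr(w|C_k)\,t^k=\frac{\prod_i(1-t^{d_i})}{\det(1-tw\,|\,\h^*)}.
\]
Its top component $C_N$ is a line, and multiplication $C_k\times C_{N-k}\to C_N$ is a perfect pairing.
\item[(W2)] $\h$ occurs in $C$ in the degrees $d_i-1$, and $\h^*$ in the degrees $d_i^*+1$. These two lists sum to the number of reflections and the number of reflecting hyperplanes respectively. As $C_1=\h^*$ is irreducible, $d_n^*=0$ and the other codegrees are positive.
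\item[(W3)] $W$ acts on $\prod_{H\in\Omega}\alpha_H$ by a linear character $\epsilon_\Omega$. For $s\in\cS$ we have $\epsilon_\Omega(s)=\zeta_s$ if $\h^s\in\Omega$, and $\epsilon_\Omega(s)=1$ otherwise.
\item[(W4)] If $d$ divides as many degrees as codegrees, then some $w\in W$ has an eigenvector in $\hreg$ whose eigenvalue is a primitive $d$-th root of unity. This is due to Lehrer and Springer; a case-free proof is in \cite{LM}.
\end{itemize}

For $s\in\cS$ choose $\alpha_s\in\h^*$ and $\alpha_s^\vee\in\h$ in the images of $1-s$, with $\alpha_s(\alpha_s^\vee)=1$. Given a class function $\bc:\cS\to\C$, the algebra $\sH=H_{0,\bc}(W)$ is the quotient of $T(\h\oplus\h^*)\rtimes W$ by
\begin{equation}\label{eq:rel}
[x,x']=[y,y']=0,\qquad [y,x]=\sum_{s\in\cS}\bc(s)\,\alpha_s(y)\,x(\alpha_s^\vee)\,s
\end{equation}
for $x,x'\in\h^*$ and $y,y'\in\h$. Let $Z$ be its centre, so that $X_\bc=\Spec Z$. Placing $\h^*$, $W$, $\h$ in degrees $1,0,-1$ grades $\sH$ and $Z$, and so makes $\C^\times$ act on $X_\bc$. For a linear character $\epsilon$ let $\be_\epsilon\in\C W$ be its idempotent, and put $\be=\be_1$. The following general facts are all that we need about $\sH$.

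\begin{itemize}
\item[(H1)] $Z$ contains $A=\C[\h]^W\otimes\C[\h^*]^W$, and $\sH$ is a finite $A$-module \cite[Proposition 4.15]{EG}, \cite[Proposition 3.6]{Gor}.
\item[(H2)] Simple $\sH$-modules have dimension at most $|W|$. If they all afford the regular representation of $W$, then $X_\bc$ is smooth. Conversely, if $X_\bc$ is smooth then $\sH\be$ is a projective $Z$-module. For each maximal ideal $\mathfrak m\subset Z$ the fibre $\sH\be/\mathfrak m\sH\be$ is then the only simple module killed by $\mathfrak m$, and it affords the regular representation \cite[Theorem 1.7, Proposition 3.8]{EG}.
\item[(H3)] Let $\bar\sH$ be the quotient of $\sH$ by all the $F_i$ and $F_i^*$. The \emph{baby Verma module} $M(\lambda)$ is the graded $\bar\sH$-module induced from $\lambda\in\Irr(W)$, with $\h$ acting on $\lambda$ by zero. As a graded $W$-module it is $C\otimes\lambda$. It has a simple head $L(\lambda)$. The $L(\lambda)$ are the simple $\bar\sH$-modules, and their shifts are the simple graded ones \cite[Proposition 4.3]{Gor}.
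\item[(H4)] The Dunkl embedding $\theta:\sH\to\C[\hreg\times\h^*]\rtimes W$, given by
\[
\theta(x)=x,\qquad\theta(w)=w,\qquad
\theta(y)=y-\sum_{s\in\cS}\frac{\bc(s)}{1-\zeta_s}\,\frac{\alpha_s(y)}{\alpha_s}\,s,
\]
is an injective graded homomorphism. It becomes an isomorphism on inverting the discriminant, so $\theta(Z)\subset\C[\hreg\times\h^*]^W$ \cite[\S4]{EG}, \cite[\S3.1]{BR}.
\end{itemize}

For dual bases $x_i$ of $\h^*$ and $y_i$ of $\h$, the \emph{Euler element} is
\[
\eu=\sum_i x_iy_i+\sum_{s\in\cS}\frac{\bc(s)}{1-\zeta_s}\,s .
\]
Since $\theta(\eu)=\sum_i x_iy_i$ is central, $\eu\in Z$. It acts on the generating space $\lambda$, and hence on $M(\lambda)$ and $L(\lambda)$, by the scalar
\begin{equation}\label{eq:euler}
\bc_\lambda=\sum_{s\in\cS}\frac{\bc(s)}{1-\zeta_s}\,\hat\lambda(s).
\end{equation}

\subsection{General results for duality groups}

In this subsection $W$ is a duality group and $\bc$ is arbitrary.

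\begin{lem}\label{lem:regular}
We have $d_i<h$ for $i<n$. There are $w\in W$ and $v\in\hreg$ with $wv=\zeta v$, where $\zeta$ is a primitive $h$-th root of unity. The $n_\Omega$ are positive integers with sum $n$.
\end{lem}

\begin{proof}
For $i<n$ the numbers $d_i$ and $d_i^*$ are positive with sum $h$. So $h$ divides exactly one degree and one codegree, and (W4) provides $w$ and $v$. By (W3), $\prod_{H\in\Omega}\alpha_H^{e_\Omega}$ is invariant. It is non-zero at $v$, so $h$ divides its degree $e_\Omega|\Omega|$. Finally, $\sum_\Omega e_\Omega|\Omega|$ is the number of reflections plus the number of reflecting hyperplanes, which is $\sum_i(d_i+d_i^*)=nh$ by (W2).
\end{proof}

\begin{lem}\label{lem:surface}
There are a polynomial $P$ of degree $h$ and a graded surjection
\[
\rho:Z\longrightarrow R=\C[u,u',z]/(uu'-P(z)),\qquad \rho(\eu)=z,
\]
where $u,u',z$ have degrees $h,-h,0$. If $X_\bc$ is smooth, then $P$ has $h$ distinct roots.
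\end{lem}

\begin{proof}
Take $w,v,\zeta$ from Lemma \ref{lem:regular}, and choose $v^*\in\h^*$ with $wv^*=\zeta^{-1}v^*$ and $v^*(v)=1$. For $i<n$, invariance under $w$ gives $F_i(v)=F_i^*(v^*)=0$. The basic invariants have no common zero other than $0$, so $F_n(v)$ and $F_n^*(v^*)$ are non-zero. Scale $F_n$ so that $F_n(v)=1$. Define
\[
\rho:Z\to\C[\xi^{\pm1},\eta],\qquad \rho(g)=\theta(g)(\xi v,\eta v^*).
\]
If $g$ has degree $k$ then $\rho(g)\in\xi^k\C[\xi\eta]$. Since $\theta(g)$ is invariant under $w$, we have $\rho(g)=0$ unless $h\mid k$. Thus $\rho(Z)\subset\C[u^{\pm1},z]$, where
\[
u:=\rho(F_n)=\xi^h,\qquad z:=\rho(\eu)=\xi\eta .
\]
Also $\theta(F_n^*)$ equals $F_n^*$ plus terms of lower degree in the $y_i$. Hence $u':=\rho(F_n^*)=u^{-1}P(z)$ for a polynomial $P$ of degree $h$, with leading coefficient $F_n^*(v^*)$.

The ring $R$ generated by $u,u',z$ is the coordinate ring of the irreducible surface $Y=\{uu'=P(z)\}\subset\C^3$. The singular points of $Y$ are the points $(0,0,z_0)$ with $z_0$ a multiple root of $P$. There are finitely many, so the hypersurface $Y$ is normal. Now $R\subset\rho(Z)\subset R[u^{-1}]$, and by (H1) the ring $\rho(Z)$ is integral over $\rho(A)=\C[u,u']$. Therefore $\rho(Z)=R$.

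So $Y$ is a closed subvariety of the fixed locus $X_\bc^{\mu_h}$ of the $h$-th roots of unity. On this locus $F_i$ and $F_i^*$ vanish for $i<n$, so it has dimension at most $2$ by (H1). Hence $Y$ is one of its irreducible components. The fixed locus of a finite group on a smooth complex variety is smooth. Thus, if $X_\bc$ is smooth, so is $Y$, and $P$ has no multiple root.
\end{proof}

\section{Singular generalised Calogero--Moser spaces}

\subsection{The main result}

The first half of Theorem \ref{thm:intro} will follow from the next proposition.

\begin{prop}\label{prop:main}
If $X_\bc$ is smooth for some $\bc$, then $W$ is a duality group and $h\le\beta(W)$.
\end{prop}

Assume throughout this subsection that $X_\bc$ is smooth. By (H2), each linear character $\epsilon$ occurs exactly once in $L(\lambda)$. Let $a_\epsilon(\lambda)\in\Z$ be the degree in which it occurs, minus the degree in which the trivial character occurs. Put
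\[
f_{\lambda,\epsilon}(t)=\sum_k\,[C_k\otimes\lambda:\epsilon]\,t^k .
\]

\begin{lem}\label{lem:shift}
We have $f_{\lambda,\epsilon}(t)=t^{a_\epsilon(\lambda)}f_{\lambda,1}(t)$, and
\begin{equation}\label{eq:a}
a_\epsilon(\lambda)=\sum_{s\in\cS}\frac{1-\epsilon(s)^{-1}}{1-\zeta_s}\,\hat\lambda(s).
\end{equation}
\end{lem}

\begin{proof}
Having a simple head, $M(\lambda)$ is indecomposable, so it is killed by a power of one maximal ideal of $Z$. By (H2) and (H3), its graded composition factors are all shifts of $L(\lambda)$. This gives the first assertion. Next, average the formula in (W1) against $\epsilon^{-1}\hat\lambda$ and expand at $t=1$. Only the identity and the reflections contribute to first order:
\[
f_{\lambda,\epsilon}(t)=\frac{\dim\lambda}{|W|}\prod_i\frac{1-t^{d_i}}{1-t}\cdot
\Bigl(1+(1-t)\sum_{s\in\cS}\frac{\epsilon(s)^{-1}\hat\lambda(s)}{1-\zeta_s}+O\bigl((1-t)^2\bigr)\Bigr).
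\]
Divide by the same expression for $\epsilon=1$, and compare with $t^a=1-a(1-t)+O((1-t)^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Step 1: duality.} Let $\delta$ be the character of $C_N$. By (W1), $C_k\cong C_{N-k}^*\otimes\delta$, so $[C_k\otimes\h:\delta]=[C_{N-k}:\h]$. Then (W2) gives
\[
f_{\h,1}(t)=\sum_i t^{d_i^*+1},\qquad f_{\h,\delta}(t)=\sum_i t^{N+1-d_i}.
\]
By Lemma \ref{lem:shift} these agree up to a power of $t$. So $d_i+d_i^*$ does not depend on $i$, and it equals $d_n+d_n^*=h$. Thus $W$ is a duality group, and Lemma \ref{lem:surface} applies.

\smallskip
\emph{Step 2: a congruence.} Each root $z_0$ of $P$ gives a $\C^\times$-fixed point $(0,0,z_0)$ of $Y=\Spec R\subset X_\bc$. All the $F_i$ and $F_i^*$ vanish there, so by (H2) and (H3) the fibre of $\sH\be$ at this point is a shift of some $L(\lambda)$. As $\rho(\eu)=z$, we have $\bc_\lambda=z_0$. We obtain a set $\Lambda\subset\Irr(W)$ of size $h$ on which the $\bc_\lambda$ are pairwise distinct. We claim that
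\begin{equation}\label{eq:cong}
a_\epsilon(\lambda)\equiv a_\epsilon(\lambda')\pmod h
\qquad\text{for all linear $\epsilon$ and all $\lambda,\lambda'\in\Lambda$.}
\end{equation}

Indeed, by (H2), $\mathcal L=\be_\epsilon\sH\be\otimes_ZR$ is a graded projective $R$-module of rank one. All degrees in $R$ are multiples of $h$, so sorting degrees by their residue modulo $h$ splits $\mathcal L$ into a direct sum of submodules. Since $R$ is a domain, only one summand is non-zero. Now consider the fibre of $\sH\be$ at the point belonging to $\lambda\in\Lambda$. Its trivial character is spanned by the image of $\be$, which has degree $0$. So its $\epsilon$-component, which is the fibre of $\mathcal L$, has degree $a_\epsilon(\lambda)$. This proves \eqref{eq:cong}.

\smallskip
\emph{Step 3: counting.} For an orbit $\Omega$ and $1\le j\le e_\Omega$, put
\[
m_{\Omega,j}(\lambda)=\sum_{H\in\Omega}\sum_{w\in W_H}\zeta_w^{-j}\,\hat\lambda(w).
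\]
This is $e_\Omega|\Omega|/\dim\lambda$ times the multiplicity of the character $w\mapsto\zeta_w^j$ in the restriction of $\lambda$ to $W_H$, for any $H\in\Omega$. Hence these numbers are non-negative, and $\sum_jm_{\Omega,j}(\lambda)=n_\Omega h$. As $\Omega$ and $j$ vary, they determine $\hat\lambda$ on $\cS$, and so they determine $\bc_\lambda$ by \eqref{eq:euler}. Moreover, \eqref{eq:a} and (W3) give
\[
m_{\Omega,j}(\lambda)=|\Omega|+a_{\epsilon_\Omega^{j-1}}(\lambda)-a_{\epsilon_\Omega^{j}}(\lambda).
\]
So they are integers, and by \eqref{eq:cong} their residues modulo $h$ are constant on $\Lambda$.

Fix $\Omega$. For $\lambda\in\Lambda$ write $m_{\Omega,j}(\lambda)=r_j+hq_j(\lambda)$ with $0\le r_j<h$. The $q_j(\lambda)$ are $e_\Omega$ non-negative integers whose sum is independent of $\lambda$ and at most $n_\Omega$. There are at most $\binom{n_\Omega+e_\Omega-1}{e_\Omega-1}$ such tuples. Multiplying over $\Omega$, we see that $\bc_\lambda$ takes at most $\beta(W)$ values on $\Lambda$. By Step 2 it takes $h$ values.
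\end{proof}

It remains to see which groups satisfy the conclusion of Proposition \ref{prop:main}. We read the degrees, codegrees and orbits of hyperplanes from the standard tables \cite{BMR,LT,OS}. Note that a duality group with a single orbit $\Omega$, and with $e_\Omega=2$, has $\beta(W)=n+1$.

\subsection{The infinite series}

Let $W=G(m,p,n)$ with $p,n\ge2$; all other members of the series belong to the family $G(m,1,n)$. The degrees are $m,2m,\dots,(n-1)m$ and $nm/p$, so $h=(n-1)m$.

If $p<m$, then $d_1^*=(n-1)m=h$, and $W$ is not a duality group.

If $p=m$, then all reflections have order $2$. There is one orbit of hyperplanes and $\beta(W)=n+1$, unless $n=2$ and $m$ is even, in which case there are two orbits and $\beta(W)=4$. Apart from the reducible group $G(2,2,2)$, the inequality $(n-1)m\le\beta(W)$ leaves only
\[
G(3,3,2)\cong\mathfrak S_3,\qquad G(4,4,2)\cong G(2,1,2),\qquad G(2,2,3)\cong\mathfrak S_4 .
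\]
All three lie in the family $G(m,1,n)$.

\subsection{The exceptional groups}

The eight groups $G_i$ with $i=7$, $11$, $12$, $13$, $15$, $19$, $22$, $31$ are not duality groups. The ten with $i=23$, $24$, $27$, $29$, $30$, $33,\dots,37$ have a single orbit, with $e_\Omega=2$, and for them $\beta(W)=n+1\le9<h$. The other sixteen are listed below. The values $n_\Omega$ are forced by $\sum n_\Omega=n$, except for $G_{26}$ and $G_{28}$, whose orbits have sizes $9,12$ and $12,12$.
\[
\begin{array}{c|cccccccc}
W & G_4 & G_5 & G_6 & G_8 & G_9 & G_{10} & G_{14} & G_{16}\\ \hline
e_\Omega & 3 & 3,3 & 2,3 & 4 & 2,4 & 3,4 & 2,3 & 5\\
n_\Omega & 2 & 1,1 & 1,1 & 2 & 1,1 & 1,1 & 1,1 & 2\\
\beta(W) & \mathbf 6 & 9 & 6 & 10 & 8 & 12 & 6 & 15\\
h & \mathbf 6 & 12 & 12 & 12 & 24 & 24 & 24 & 30
\end{array}
\]
\[
\begin{array}{c|cccccccc}
W & G_{17} & G_{18} & G_{20} & G_{21} & G_{25} & G_{26} & G_{28} & G_{32}\\ \hline
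e_\Omega & 2,5 & 3,5 & 3 & 2,3 & 3 & 2,3 & 2,2 & 3\\
n_\Omega & 1,1 & 1,1 & 2 & 1,1 & 3 & 1,2 & 2,2 & 4\\
\beta(W) & 10 & 15 & 6 & 6 & 10 & 12 & 9 & 15\\
h & 60 & 60 & 30 & 60 & 12 & 18 & 12 & 30
\end{array}
\]
Only $G_4$ has $h\le\beta(W)$. This proves the first half of Theorem \ref{thm:intro}.

\section{The exceptional group $G_4$}

The group $W=G_4$ has rank $2$ and order $24$. Its reflections form two conjugacy classes of size $4$, represented by $s$ and $s^{-1}$, where $s$ has eigenvalues $1$ and $\omega=e^{2\pi i/3}$ on $\h$. Put $c_1=\bc(s)$ and $c_2=\bc(s^{-1})$. The irreducible representations are $\det^k$ and $\h\otimes\det^k$, for $k=0,1,2$, and $\mathrm{Sym}^2\h$. The corresponding values of $\hat\lambda(s)$ are
\[
\omega^k,\qquad \tfrac12(1+\omega)\,\omega^k,\qquad 0 .
\]
These seven numbers are distinct, so by \eqref{eq:euler} the $\bc_\lambda$ are distinct linear forms in $(c_1,c_2)$. Both of the following conditions therefore hold outside a finite union of lines in $\C^2$.
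\begin{itemize}
\item[(i)] The seven scalars $\bc_\lambda$ are distinct.
\item[(ii)] $c_1\psi(s)+c_2\psi(s^{-1})\ne0$ for each of the finitely many characters $\psi$ of $W$ with $\psi(1)\le24$ and $\psi(s)\neq0$.
\end{itemize}

\begin{thm}
If $\bc$ satisfies \textup{(i)} and \textup{(ii)}, then the space $X_\bc$ of $G_4$ is smooth.
\end{thm}

\begin{proof}
Let $L$ be a simple $\sH$-module and $\psi$ its character as a $W$-module. By (H2), $\psi(1)\le24$, and it is enough to show that $\psi$ vanishes away from the identity.

By \eqref{eq:rel}, $\sum_i[y_i,x_i]=\sum_{r\in\cS}\bc(r)r$. Taking the trace on $L$ gives $c_1\psi(s)+c_2\psi(s^{-1})=0$. By (ii), $\psi(s)=0$, and then $\psi(s^{-1})=\overline{\psi(s)}=0$. So $\psi$ vanishes on reflections.

Suppose that $\psi(w)\ne0$ for some $w\ne1$. As $w$ is not a reflection and the rank is $2$, it fixes no non-zero vector of $\h$ or $\h^*$. Now $w$ permutes the generalised eigenspaces of $\C[\h]$ on $L$, which are indexed by points of $\h$. Its trace is non-zero, so it preserves one of them, and this one must be indexed by $0$. The central elements $F_i$ act on $L$ by scalars, which are therefore zero. The same argument applies to the $F_i^*$. Hence $L\cong L(\lambda)$ for some $\lambda$, by (H3).

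The Euler element acts on $M(\lambda)$ by $\bc_\lambda$, so by (i) every composition factor of $M(\lambda)$ is isomorphic to $L$. The trace of $w$ on $M(\lambda)$ is thus a positive multiple of $\psi(w)$. But $M(\lambda)\cong C\otimes\lambda$ is a multiple of the regular representation, so this trace is zero, a contradiction.
\end{proof}

\noindent This completes the proof of Theorem \ref{thm:intro}.

\begin{thebibliography}{99}

\bibitem{Bel} G.~Bellamy, \emph{On singular Calogero--Moser spaces}, Bull. London Math. Soc. \textbf{41} (2009), 315--326; arXiv:0707.3694.

\bibitem{Bon1} C.~Bonnaf\'e, \emph{On the Calogero--Moser space associated with dihedral groups}, arXiv:1708.09728.

\bibitem{Bon2} C.~Bonnaf\'e, \emph{Regular automorphisms and Calogero--Moser families}, arXiv:2112.13685.

\bibitem{BM} C.~Bonnaf\'e and R.~Maksimau, \emph{Fixed points in smooth Calogero--Moser spaces}, arXiv:1803.04287.

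\bibitem{BR} C.~Bonnaf\'e and R.~Rouquier, \emph{Cherednik algebras and Calogero--Moser cells}, arXiv:1708.09764.

\bibitem{BMR} M.~Brou\'e, G.~Malle and R.~Rouquier, \emph{Complex reflection groups, braid groups, Hecke algebras}, J. Reine Angew. Math. \textbf{500} (1998), 127--190.

\bibitem{CS} G.~Chapuy and C.~Stump, \emph{Counting factorizations of Coxeter elements into products of reflections}, arXiv:1211.2789.

\bibitem{Dou} T.~Douvropoulos, \emph{On enumerating factorizations in reflection groups}, Algebr. Comb. \textbf{6} (2023).

\bibitem{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.

\bibitem{GK} V.~Ginzburg and D.~Kaledin, \emph{Poisson deformations of symplectic quotient singularities}, Adv. Math. \textbf{186} (2004), 1--57.

\bibitem{Gor} I.~Gordon, \emph{Baby Verma modules for rational Cherednik algebras}, Bull. London Math. Soc. \textbf{35} (2003), 321--336.

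\bibitem{Gut} E.~A.~Gutkin, \emph{Matrices connected with groups generated by mappings}, Funct. Anal. Appl. \textbf{7} (1973), 153--154.

\bibitem{LM} G.~I.~Lehrer and J.~Michel, \emph{Invariant theory and eigenspaces for unitary reflection groups}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 795--800.

\bibitem{LT} G.~I.~Lehrer and D.~E.~Taylor, \emph{Unitary reflection groups}, Cambridge University Press, 2009.

\bibitem{Mal} G.~Malle, \emph{On the rationality and fake degrees of characters of cyclotomic algebras}, J. Math. Sci. Univ. Tokyo \textbf{6} (1999), 647--677.

\bibitem{Nam} Y.~Namikawa, \emph{Poisson deformations of affine symplectic varieties}, Duke Math. J. \textbf{156} (2011), 51--85.

\bibitem{OS} P.~Orlik and L.~Solomon, \emph{Unitary reflection groups and cohomology}, Invent. Math. \textbf{59} (1980), 77--94.

\bibitem{Thi} U.~Thiel, \emph{A counter-example to Martino's conjecture about generic Calogero--Moser families}, arXiv:1301.4975.

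\end{thebibliography}

\end{document}
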